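\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\BB}{{\mathbf B}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\nrm}[2]{\Vert #1 \Vert_{#2}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vt}{{\vec t}\,}
\newcommand{\supp}{\operatorname{supp}}

\title[Local smoothing for the backscattering transform]
{A short proof of local smoothing for the backscattering transform}
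\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip=4pt

\begin{abstract}
Let $B_Nv$ be the term of degree $N$ in the backscattering transform of a
compactly supported potential $v\in H_{(s)}(\RR^n)$, where $n\ge 3$ is odd and
$s\ge (n-3)/2$. Belti\c t\u a and Melin estimated $B_Nv$ in local Sobolev norms,
with a gain of regularity and with constants of size $C^NN^{-N/2}$. We give a
short self-contained proof of their theorem, including its multilinear form.
The simplex of travel times is covered by small cubes. On each cube the Fourier
multiplier is the real part of a product, and each factor is estimated by
Plancherel's formula in one variable.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the main theorem of Belti\c t\u a and Melin
\cite{BM} on the backscattering transform for $-\Delta+v$ in $\RR^n$, where
$n\ge 3$ is odd.

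We begin with the construction of the transform, which is due to Melin
\cite{M1}, \cite{M2}. Consider the free wave propagators
$$
K_0(t)=\frac{\sin (t|D|)}{|D|},\qquad \dot K_0(t)=\cos (t|D|),\qquad t\ge 0 .
$$
By Huygens' principle, both are convolutions with distributions supported in the
sphere $|x|=t$ (see \cite[Section 6.2]{H}). Given $v\in C_0^\infty(\RR^n;\CC)$
and $N\ge1$, put
\begin{equation}\label{KG}
K_N(t)=\int_0^t K_{N-1}(\tau)\,v\,K_0(t-\tau)\dd \tau,\qquad
G_N=(-1)^N\int_0^\infty K_{N-1}(t)\,v\,\dot K_0(t)\dd t .
\end{equation}
The operator $G_N$ is defined on compactly supported $f\in L^2$, because
$v\dot K_0(t)f=0$ for large $t$. We use the same letter for an operator and its
distribution kernel.

\begin{definition}
The backscattering transform is $Bv=v+\sum_{N\ge 2}B_Nv$, where
$$
(B_Nv)(x)=2^n\int v(y)\,G_{N-1}(y,2x-y)\dd y .
$$
In terms of test functions $\varphi\in C_0^\infty(\RR^n)$, this means that
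\begin{equation}\label{defB}
(B_Nv)(\varphi)=\iint v(x)\,G_{N-1}(x,y)\,\varphi\Big(\frac{x+y}2\Big)\dd x\dd y .
\end{equation}
\end{definition}

Write $\nrm{\cdot}{(s)}$ for the norm of the Sobolev space $H_{(s)}(\RR^n)$. The
norm of $f$ in $H_{(s)}(B(0,R))$ is the infimum of $\nrm{F}{(s)}$ over all $F$
that agree with $f$ in the open ball $B(0,R)$. Throughout,
$$
m=\frac{n-3}{2}.
$$

\begin{theorem}[Belti\c t\u a--Melin]\label{main}
Let $s\ge m$ and $a\ge 0$. With a constant $C=C(n,s,a)$ one has
\begin{equation}\label{mainest}
\nrm{B_Nv}{H_{(s+a)}(B(0,R))}\le C^NR^{(N-1)/2}N^{-N/2}\nrm{v}{(s)}^N
\end{equation}
for all $R>0$, all $v\in C_0^\infty(B(0,R))$ and all integers $N$ satisfying
$a<N-1$ and $a\le (N-1)(s-m)$.
\end{theorem}

This is Theorem~1.2 of \cite{BM}. The statement there also assumes $a\le s-m$, a
restriction which the multilinear Theorem~4.1 of the same paper removes. We
prove the multilinear version as well. The $N$th root of the constant in
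\eqref{mainest} tends to zero, so one recovers Corollaries~1.3 and~1.4 of
\cite{BM}.

\begin{corollary}
If $0\le a<1$ and $a\le s-m$, then $v\mapsto Bv-v$ has an entire analytic
extension from $H_{(s)}\cap\mathcal E'$ to $H_{(s+a),\mathrm{loc}}$.
\end{corollary}

The proof has three steps. In Section~2 we write $B_Nv$ as an integral over
$N-1$ travel times $t_j\ge0$. Only the simplex $\sum t_j<4R$ contributes in
$B(0,R)$, and over a box the time integrations separate. Section~3 estimates a
single time integral. In Section~4 we cover the simplex by at most $C^N$ cubes of
side $4R/N$. Each of the $N-1$ integrations gives the square root of the side
length, and this accounts for the powers of $R$ and $N$ in \eqref{mainest}.

The closest earlier work is \cite{BM} itself, and we know of no other proof of
Theorem~\ref{main}. There $B_N$ is expressed through a fundamental solution $E_N$
of a product of ultra-hyperbolic operators, and the total travel time is cut off
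smoothly. The cut-off couples all the variables. The Fourier transform of the
truncated $E_N$ is then bounded pointwise by means of partial fraction
identities, an exponential weight with a parameter to be optimized, and cut-off
functions with $2N+2$ controlled derivatives. Here the subdivision into cubes and
Lemma~\ref{plancherel} replace that analysis. We also replace an induction on $N$
by a choice of the order of integration.

Several ideas are retained from \cite{BM}: the restriction to times below $4R$,
the weighted Cauchy--Schwarz inequality on the Fourier side, the spherical bound
\eqref{sphere}, and the use of the largest frequency increment. All of them are
proved below. For $N=2$, a time integral like ours is the starting point of
\cite{BM2}.

Among related results, Melrose and Uhlmann \cite{MU} used Volterra estimates to
show that a modified backscattering map is entire on potentials in
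$H_{((n+1)/2)}$ supported in a ball. Sobolev estimates for the terms of the Born
series were obtained in \cite{RV} and \cite{RR} for $n=2,3$, and by Mero\~no
\cite{Me} for every $n\ge2$. Mero\~no's bound for the $N$th term covers the
interior of the range of $(s,a)$ in Theorem~\ref{main}, but does not give the
factor $N^{-N/2}$.

As for notation, $\hat u(\xi)=\int \ee^{-\ii x\cdot\xi}u(x)\dd x$ and
$\jb{\xi}=(1+|\xi|^2)^{1/2}$, so that
$\nrm{u}{(s)}^2=(2\pi)^{-n}\int\jb{\xi}^{2s}|\hat u(\xi)|^2\dd\xi$. For
$\vt=(t_1,\dots,t_{N-1})\in[0,\infty)^{N-1}$ we put $|\vt|=t_1+\dots+t_{N-1}$, and
likewise for multi-indices. A \emph{box} is a product
$Q=I_1\times\dots\times I_{N-1}$ of bounded intervals in $[0,\infty)$.

\section{A time integral for $B_N$}

Fix $N\ge2$ and $v_1,\dots,v_N\in C_0^\infty(B(0,R))$. For
$\vt\in[0,\infty)^{N-1}$ consider the operator
$$
S_\vt=v_1K_0(t_1)\,v_2K_0(t_2)\cdots v_{N-1}K_0(t_{N-1})\,v_N\dot K_0(|\vt|).
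$$
It is bounded on $L^2$ and strongly continuous in $\vt$. When $\vt$ stays bounded,
its kernel is supported in a fixed compact set. Hence
$$
u_\vt(\varphi)=\iint S_\vt(x,y)\,\varphi\Big(\frac{x+y}{2}\Big)\dd x\dd y,
\qquad \varphi\in C^\infty(\RR^n),
$$
defines a compactly supported distribution $u_\vt$, and $u_\vt(\varphi)$ is
continuous in $\vt$.

Given $\xi\in\RR^n$ and $\vec\xi=(\xi_1,\dots,\xi_{N-1})\in(\RR^n)^{N-1}$, we
always set
$$
\xi_0=\xi,\qquad \xi_N=-\xi,\qquad \eta_j=\xi_{j-1}-\xi_j\quad(1\le j\le N).
$$
Thus $\eta_1+\dots+\eta_N=2\xi$.

\begin{lemma}\label{ut}
The distribution $u_\vt$ vanishes in the set where $|x|<|\vt|/2-R$, and
\begin{equation}\label{uthat}
\hat u_\vt(2\xi)=(2\pi)^{-n(N-1)}\cos(|\vt||\xi|)
\int\prod_{j=1}^{N-1}\frac{\sin (t_j|\xi_j|)}{|\xi_j|}\,
\prod_{j=1}^N\hat v_j(\eta_j)\dd\vec\xi .
\end{equation}
\end{lemma}

\begin{proof}
Let $(x,y)$ be in the support of the kernel of $S_\vt$. Then $x\in\supp v_1$ and,
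by Huygens' principle, $|y-z|=|\vt|$ for some $z\in\supp v_N$. Therefore
$|x+y|\ge|\vt|-2R$, which gives the first assertion.

By definition, $\hat u_\vt(2\xi)$ is the Fourier transform at $\xi$ of $S_\vt f$,
where $f(y)=\ee^{-\ii y\cdot\xi}$. We have $\dot K_0(|\vt|)f=\cos(|\vt||\xi|)f$,
and the Fourier transform of $v_Nf$ at $\xi_{N-1}$ is $\hat v_N(\eta_N)$. On the
Fourier side the remaining factors of $S_\vt$ are multiplications by
$\sin(t_j|\xi_j|)/|\xi_j|$ and convolutions with $(2\pi)^{-n}\hat v_j$. This
yields \eqref{uthat}.
\end{proof}

By the lemma, $u_\vt(\varphi)=0$ for large $|\vt|$ when $\varphi\in C_0^\infty$.
We may therefore define a distribution, $N$-linear in $\vec v=(v_1,\dots,v_N)$, by
\begin{equation}\label{defBB}
\BB_N\vec v=(-1)^{N-1}\int_{[0,\infty)^{N-1}}u_\vt\dd\vt .
\end{equation}
When all $v_j$ equal $v$, unfolding the recursion \eqref{KG} gives
$vG_{N-1}=(-1)^{N-1}\int S_\vt\dd\vt$. Comparison with \eqref{defB} then shows that
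$B_Nv=\BB_N(v,\dots,v)$.

For a box $Q$ put $u_Q=\int_Qu_\vt\dd\vt$, and for a bounded interval
$I\subset[0,\infty)$ put
$$
g_I(r,k)=\int_I\ee^{\ii kt}\,\frac{\sin (tr)}{r}\dd t,\qquad r>0,\quad k\ge0 .
$$

\begin{proposition}\label{boxformula}
If $Q=I_1\times\dots\times I_{N-1}$, then
$$
\hat u_Q(2\xi)=(2\pi)^{-n(N-1)}\int
\operatorname{Re}\Big(\prod_{j=1}^{N-1}g_{I_j}(|\xi_j|,|\xi|)\Big)
\prod_{j=1}^N\hat v_j(\eta_j)\dd\vec\xi .
$$
\end{proposition}

\begin{proof}
Insert $\cos(|\vt||\xi|)=\operatorname{Re}\prod_j\ee^{\ii t_j|\xi|}$ in
\eqref{uthat} and integrate over $Q$. Fubini's theorem applies because
$|\sin(tr)/r|\le t$ and the $\hat v_j$ decrease rapidly.
\end{proof}

\section{The multiplier $g_I$}

In this section $I$ is an interval contained in $[0,T]$, and $k\ge0$. The first
lemma contains all that we need to know about $g_I$.

\begin{lemma}\label{plancherel}
We have
$$
\int_0^\infty(r^2+k^2)\,|g_I(r,k)|^2\dd r\le 8T .
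$$
\end{lemma}

\begin{proof}
The function $r\mapsto rg_I(r,k)$ is the sine transform of a function which is
supported in $[0,T]$ and has modulus at most $1$. Since
$\sin(tr)/r=\int_0^t\cos(\tau r)\dd\tau$, we also have
$$
kg_I(r,k)=\int_0^T\cos(\tau r)
\Big(\int_{I\cap(\tau,\infty)}k\ee^{\ii kt}\dd t\Big)\dd\tau .
$$
The inner integral is taken over an interval, so its modulus is at most $2$. The
sine and cosine transforms multiply the squared norm in $L^2(0,\infty)$ by
$\pi/2$. The integral in the lemma is thus at most $\frac\pi2(T+4T)\le 8T$.
\end{proof}

\begin{lemma}\label{onestep}
Let $0<\ep\le1$. With a constant $C=C(n,\ep)$ one has
$$
\int_{\RR^n}|g_I(|\zeta|,k)|^2\,\jb{\zeta-\eta}^{-2(m+b)}\dd\zeta
\le C\,T\jb{k}^{-2b}
$$
for all $\eta\in\RR^n$ and $0\le b\le1-\ep$.
\end{lemma}

\begin{proof}
Write $\zeta=r\omega$ with $|\omega|=1$. Let $\theta\in[0,\pi]$ be the polar angle
of $\omega$ with respect to an axis through $0$ and $\eta$. The distance from
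$\zeta$ to this axis is $r\sin\theta$, so
$\jb{\zeta-\eta}\ge\jb{r\sin\theta}\ge\jb{r}\sin\theta$. The surface measure
carries the factor $(\sin\theta)^{n-2}=(\sin\theta)^{2m+1}$, and hence
\begin{equation}\label{sphere}
\int_{\bS^{n-1}}\jb{r\omega-\eta}^{-2(m+b)}\dd\omega
\le \frac{|\bS^{n-2}|}{\jb{r}^{2(m+b)}}\int_0^\pi(\sin\theta)^{1-2b}\dd\theta
\le \frac{C}{\jb{r}^{2(m+b)}},
\end{equation}
because $1-2b\ge2\ep-1>-1$. Next,
\begin{equation}\label{radial}
r^{n-1}\jb{r}^{-2(m+b)}\le r^2\jb{r}^{-2b}\le(r^2+k^2)\jb{k}^{-2b}.
\end{equation}
The last inequality is clear for $r\ge k$. For $r\le k$ it holds because
$r^2\jb{r}^{-2b}$ is increasing when $b\le 1$. Now integrate in $r$ and use
Lemma~\ref{plancherel}.
\end{proof}

\section{Sobolev estimates for $B_N$}

We shall obtain Theorem~\ref{main} from the following estimate for the operator
\eqref{defBB}.

\begin{theorem}\label{multi}
Let $N\ge 2$, $0<\ep\le1$, $\mu\ge m$ and $a_1,\dots,a_N\in[0,1-\ep]$, and put
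$\sigma=\mu+a_1+\dots+a_N$. With a constant $C=C(n,\ep)$ one has
$$
\nrm{\BB_N\vec v}{H_{(\sigma)}(B(0,R))}\le
C^NN^\mu(R/N)^{(N-1)/2}\prod_{j=1}^N\nrm{v_j}{(\mu+a_j)}
$$
for all $R>0$ and $v_1,\dots,v_N\in C_0^\infty(B(0,R))$.
\end{theorem}

Theorem~4.1 of \cite{BM}, which is stated for exponents $s_j\ge m$, follows on
choosing $a_j=\min(s_j-m,1-\ep)$ and $\mu=\min_j(s_j-a_j)$. Indeed
$\mu+a_j\le s_j$ and $N^\mu\le 2^{mN}N^{\mu-m}$.

We keep the hypotheses of Theorem~\ref{multi} and first treat a single box. The
constant $C=C(n,\ep)$ may change from line to line.

\begin{lemma}\label{box}
If $Q=I_1\times\dots\times I_{N-1}$ and $I_j\subset[0,T_j]$, then
$$
\nrm{u_Q}{(\sigma)}\le
C^NN^\mu(T_1\cdots T_{N-1})^{1/2}\prod_{j=1}^N\nrm{v_j}{(\mu+a_j)} .
$$
\end{lemma}

\begin{proof}
Put $w_j(\eta)=\jb{\eta}^{2(\mu+a_j)}|\hat v_j(\eta)|^2$.
Proposition~\ref{boxformula} and the Cauchy--Schwarz inequality give
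\begin{equation}\label{CS}
|\hat u_Q(2\xi)|^2\le J(\xi)\int\prod_{j=1}^Nw_j(\eta_j)\dd\vec\xi
=J(\xi)\,(w_1*\dots*w_N)(2\xi),
\end{equation}
where
$$
J(\xi)=\int\prod_{j=1}^{N-1}|g_{I_j}(|\xi_j|,|\xi|)|^2
\prod_{j=1}^N\jb{\eta_j}^{-2(\mu+a_j)}\dd\vec\xi .
$$
The $\eta_j$ add up to $2\xi$, so at least one of them satisfies
$\jb{\eta_p}\ge\jb{2\xi}/N$. Since $\mu\ge m$ and $a_p\le 1$, it follows that
\begin{equation}\label{cut}
\prod_{j=1}^N\jb{\eta_j}^{-2(\mu+a_j)}\le
N^{2\mu+2}\sum_{p=1}^N\jb{2\xi}^{-2(\mu+a_p)}\prod_{j\ne p}\jb{\eta_j}^{-2(m+a_j)} .
\end{equation}

Insert \eqref{cut} in $J(\xi)$. In the $p$th term no weight links $\xi_{p-1}$ to
$\xi_p$, and we integrate outwards from this gap: first over
$\xi_{p-1},\xi_{p-2},\dots,\xi_1$, then over $\xi_p,\xi_{p+1},\dots,\xi_{N-1}$.
(One of the lists is empty if $p=1$ or $p=N$.) When its turn comes, $\xi_j$ occurs
only in $g_{I_j}$ and in one weight, that of $\eta_j$ if $j<p$ and that of
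$\eta_{j+1}$ if $j\ge p$. So Lemma~\ref{onestep}, whose bound does not depend on
$\eta$, applies at every step with $k=|\xi|$. Using also $\jb{2\xi}\le2\jb{\xi}$,
we obtain
\begin{align*}
J(\xi)&\le C^{N}N^{2\mu+2}\,T_1\cdots T_{N-1}
\sum_{p=1}^N\jb{2\xi}^{-2(\mu+a_p)}\prod_{j\ne p}\jb{2\xi}^{-2a_j}\\
&=C^NN^{2\mu+3}\,T_1\cdots T_{N-1}\,\jb{2\xi}^{-2\sigma}.
\end{align*}

Multiply \eqref{CS} by $\jb{2\xi}^{2\sigma}$ and integrate over $\xi$. The lemma
follows, since $N^3\le 8^N$ and the integral of $w_1*\dots*w_N$ equals
$(2\pi)^{nN}\prod_j\nrm{v_j}{(\mu+a_j)}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{multi}]
Let $h=4R/N$ and partition $[0,\infty)^{N-1}$ into the cubes
$$
Q_\alpha=\prod_{j=1}^{N-1}\big[\alpha_jh,(\alpha_j+1)h\big),
\qquad \alpha\in\{0,1,2,\dots\}^{N-1}.
$$
If $|\alpha|\ge N$ and $\vt\in Q_\alpha$, then $|\vt|\ge4R$, and $u_\vt$ vanishes
in $B(0,R)$ by Lemma~\ref{ut}. Hence
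$$
\BB_N\vec v=(-1)^{N-1}\sum_{|\alpha|<N}u_{Q_\alpha}\qquad\text{in } B(0,R).
$$
Lemma~\ref{box}, with $T_j=(\alpha_j+1)h$, gives
$$
\nrm{\BB_N\vec v}{H_{(\sigma)}(B(0,R))}\le C^NN^\mu h^{(N-1)/2}
\Big(\sum_{|\alpha|<N}\prod_{j=1}^{N-1}(\alpha_j+1)^{1/2}\Big)
\prod_{j=1}^N\nrm{v_j}{(\mu+a_j)} .
$$
This proves the theorem, because the sum in parentheses is at most
\[
\sum_{\alpha}2^{N-|\alpha|}\prod_{j=1}^{N-1}(\alpha_j+1)
=2^N\Big(\sum_{l=0}^\infty\frac{l+1}{2^{l}}\Big)^{N-1}=2^N4^{N-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $b=a/(N-1)$. The integer $N-1$ exceeds $a$, so $b\le1-\ep$ with
$\ep=1-a/(\lfloor a\rfloor+1)$, a positive number that depends on $a$ only.
Moreover $s-b\ge m$ by hypothesis. Apply Theorem~\ref{multi} with $v_j=v$,
$a_j=b$ and $\mu=s-b$. Then $\mu+a_j=s$ and $\sigma=s+a$, and \eqref{mainest}
follows from
\[
N^\mu(R/N)^{(N-1)/2}\le 2^{(s+1/2)N}R^{(N-1)/2}N^{-N/2}.\qedhere
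\]
\end{proof}

The global estimate of \cite[Corollary~4.7]{BM} requires only one cube.

\begin{corollary}
Under the hypotheses of Theorem~\ref{multi},
$$
\nrm{\BB_N\vec v}{(\sigma)}\le
C^NN^\mu R^{(N-1)/2}\prod_{j=1}^N\nrm{v_j}{(\mu+a_j)} .
$$
\end{corollary}

\begin{proof}
By Huygens' principle, $v_jK_0(t_j)v_{j+1}=0$ when $t_j>2R$. Thus
$\BB_N\vec v=(-1)^{N-1}u_Q$ with $Q=[0,2R]^{N-1}$, and Lemma~\ref{box} applies.
\end{proof}

\begin{remark}
When $s>(n-1)/2$, the argument also reaches the limiting case $a=N-1$, which is
excluded in \cite{BM}. For such $s$ the inequality
$\jb{r\omega-\eta}\ge\jb{r\sin\theta}$ gives
$$
\int_{\bS^{n-1}}\jb{r\omega-\eta}^{-2s}\dd\omega
\le 2|\bS^{n-2}|\int_0^{\pi/2}\jb{2r\theta/\pi}^{-2s}\theta^{n-2}\dd\theta
\le C(n,s)\jb{r}^{-2(m+1)} .
$$
Since \eqref{radial} is valid for $b=1$, Lemma~\ref{onestep} holds with $b=1$ once
its weight is replaced by $\jb{\zeta-\eta}^{-2s}$. Take $\mu=s-1$ and $a_j=1$, and
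keep the weights $\jb{\eta_j}^{-2s}$, $j\ne p$, on the right of \eqref{cut}. The
rest of the proof is unchanged. It yields \eqref{mainest} with $a=N-1$ for every
$N\ge2$, with $C=C(n,s)$.
\end{remark}

\end{document}
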